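\documentclass{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\lst}{\lambda_{\mathrm{stab}}}
\DeclareMathOperator{\Skel}{Skel}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof that torus bundle Liouville domains are stably Weinstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breen and Christian proved that Huang's torus bundle Liouville domains become Weinstein, up to Liouville homotopy, after one stabilization. We give a short, elementary proof. An explicit deformation of the stabilized monodromy pushes its image into an arbitrarily small neighborhood of a Legendrian torus. One explicit perturbation near that torus then makes the Liouville vector field gradient-like. The argument uses no holonomy estimates and no $h$-principles.
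\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Liouville and Weinstein domains}
A \emph{Liouville domain} is a compact manifold $W$ with a $1$-form $\lambda$ such that $d\lambda$ is symplectic and the vector field $X$ given by $\iota_X d\lambda=\lambda$ is outwardly transverse to $\partial W$. A smooth path of such forms on $W$ is a \emph{Liouville homotopy}. The domain is \emph{Weinstein} if some Morse function $f$, locally constant on $\partial W$, satisfies
\begin{equation}\label{eq:lyap}
df(X)\geq c\,(\|X\|^2+\|df\|^2)
\end{equation}
for a Riemannian metric and a constant $c>0$.

A Weinstein domain of dimension $2n$ is homotopy equivalent to a complex of dimension at most $n$. McDuff \cite{McD} found Liouville domains which violate this bound, and Geiges \cite{Gei95} and Mitsumatsu \cite{Mit} found others. Huang \cite[Example 0.7]{Hua} generalized the examples built on $T^2$-bundles over the circle. To suitable matrices $A\in\mathrm{SL}(n,\Z)$ he associated a $2n$-dimensional \emph{torus bundle Liouville domain} $W_A$, which is homotopy equivalent to the mapping torus of $A\colon T^n\to T^n$ and so carries no Weinstein structure.

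\subsection{Stabilizations}
The \emph{stabilization} of $(W,\lambda)$ is $(W\times r_0\D^2,\lambda+\lst)$ with its corners rounded, where $r_0\D^2\subset\C$ is the disk of radius $r_0$ and $\lst=\frac12\im(\bar z\,dz)$. Stabilizing $W_A$ removes the topological obstruction, and Huang asked whether some iterated stabilization of $W_A$ is Liouville homotopic to a Weinstein domain \cite[Question 0.8]{Hua}. Eliashberg, Ogawa and Yoshiyasu \cite{EOY}, extending work of Eliashberg and Gromov \cite{EG}, showed that the completion of $W_A\times r_0\D^2$ is symplectomorphic to a Weinstein manifold. Their symplectomorphism is not controlled at infinity, so it does not provide a homotopy of domains.

Breen and Christian \cite{BC} answered Huang's question, showing that one stabilization is enough. Theirs is the only earlier proof known to us. They keep the monodromy of $W_A$ fixed and insert two plugs, called blocking apparatuses, which trap flowlines in backward time. A flowline missed by one plug has to be caught later, so they must control how each plug displaces the flowlines that it fails to trap. This holonomy analysis, carried out for box folds, box holes and chimney folds, takes up most of \cite{BC}.

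\subsection{Deforming the monodromy}
Our approach is to change the monodromy first, so that a single plug traps every returning flowline. We work in the following framework from \cite{Hua}.

\begin{definition}
Let $(M,\alpha)$ be a compact manifold with boundary, equipped with a contact form. A \emph{contraction} of $(M,\alpha)$ is an embedding $\phi\colon M\to\Int M$ such that $\phi^*\alpha=\alpha/\rho$ for a function $\rho>1$. We call $\rho$ the \emph{factor} of $\phi$.
\end{definition}

The partial mapping torus of a contraction $\phi$ gives a Liouville domain $W_\phi$; see Section~\ref{subsec:tori}. Our tool for producing Weinstein structures is the following.

\begin{theorem}\label{thm:collapse}
Let $L\subset\Int M$ be a closed Legendrian submanifold, and let $h$ be a Morse function on $L$. Then $L$ has a neighborhood $U$ with the following property. If $\phi$ is a contraction of $(M,\alpha)$ with factor $\rho>4$ and with $\phi(M)\subset U$, then $W_\phi$ is Liouville homotopic to a Weinstein domain. This domain has one critical point of index $j$ and one of index $j+1$ for each critical point of $h$ of index $j$, and no others.
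\end{theorem}

The idea behind Theorem~\ref{thm:collapse} is Huang's. He asserts in \cite[Example 0.5]{Hua}, without details, that one box fold in the sense of Honda--Huang \cite{HH} makes the mapping tori of certain contractions of $1$-jet spaces Weinstein, and he makes a similar claim for a contraction onto a transverse push-off of a Legendrian knot. We carry out this idea with a closed formula in place of the box fold.

The new point is that the stabilization of $W_A$ can be brought into this form. The monodromy of $W_A$ contracts a $(2n-1)$-dimensional contact manifold onto a torus $T^n$, which is one dimension too large to be Legendrian. After stabilizing, the dimension is right. We conjugate the stabilized monodromy by a twist of the $\C$-factor, and then precompose it with a translation of $\C$. As the length of the translation tends to infinity, the image collapses onto a Legendrian torus. The twist is a version of the map which Eliashberg, Kim and Polterovich \cite{EKP} use to embed large prequantized balls into small ones.

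\subsection{Applications}
This gives the theorem of Breen and Christian \cite[Theorem 1.10]{BC} for all of Huang's domains, again with one stabilization.

\begin{theorem}\label{thm:main}
Let $W_A$ be a torus bundle Liouville domain of dimension $2n$, and let $r_0>0$. Then the stabilization $W_A\times r_0\D^2$ is Liouville homotopic to a Weinstein domain, with exactly $\binom{n+1}{j}$ critical points of index $j$.
\end{theorem}

Theorem~\ref{thm:collapse} also yields the statement that Huang recorded as \cite[Conjecture 0.6]{Hua}.

\begin{corollary}\label{cor:jet}
Let $L$ be a closed manifold and let $M$ be a closed disk bundle in $J^1L$, with the standard contact form. For every contraction $\phi$ of $M$, the domain $W_\phi$ is Liouville homotopic to a Weinstein domain.
\end{corollary}

Beyond Huang's construction of $W_\phi$ and basic differential topology, the proofs rely only on the Legendrian neighborhood theorem. We use no result of \cite{BC}. In particular, we neither need nor reprove the theorem on blocking apparatuses \cite[Theorem 1.9]{BC}.

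\subsection{Organization}
Section~\ref{sec:background} reviews partial mapping tori and proves a criterion for a domain to be Weinstein. Section~\ref{sec:fold} defines the perturbation and proves Theorem~\ref{thm:collapse} and Corollary~\ref{cor:jet}. Section~\ref{sec:torus} deforms the monodromy and proves Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Skeleta and partial mapping tori}\label{subsec:tori}
We write $\psi^t$ for the Liouville flow. The \emph{skeleton} $\Skel(W)=\bigcap_{t>0}\psi^{-t}(W)$ is the union of the flowlines that stay in $W$ for all time. Two Liouville domains are \emph{equivalent} if they become Liouville homotopic when identified by some diffeomorphism. A domain equivalent to a Weinstein domain is therefore Liouville homotopic to one.

\begin{lemma}\label{lem:germ}
If two codimension $0$ Liouville domains $W,W'$ in an exact symplectic manifold $(\mathcal W,\lambda)$ have the same skeleton, then they are equivalent.
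\end{lemma}

\begin{proof}
The flow rescales $\lambda$ by constants, so we may replace $W'$ by $\psi^{-t}(W')$ for large $t$ and assume that $W'\subset\Int W$. The flow identifies $W\setminus\Skel(W)$ with $(-\infty,0]\times\partial W$. Each flowline in this set begins inside $W'$ and crosses $\partial W'$ exactly once, transversely. Thus $\partial W'$ is the graph of a smooth function $u\colon\partial W\to(-\infty,0)$. The graphs of $ru$, for $r\in[0,1]$, bound a smooth family of Liouville domains from $W$ to $W'$.
\end{proof}

We write the symplectization of $(M,\alpha)$ as $((0,\infty)_a\times M,\,a\alpha)$, so that its Liouville vector field is $a\,\partial_a$. A contraction $\phi$ with factor $\rho$ lifts to the embedding
\[
\Phi(a,m)=(\rho(m)\,a,\ \phi(m)),
\]
which preserves $a\alpha$. Choose a smooth function $G\colon M\to(1,\infty)$ with $G\circ\phi=\rho$. Then $a\alpha$ descends to a form $\lambda$ on the \emph{partial mapping torus}
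\[
P_\phi=\{(a,m): 1\leq a\leq G(m)\}\big/\,(1,m)\sim\Phi(1,m).
\]
A flowline over $m$ runs up to the graph of $G$. It continues from $(1,\phi^{-1}(m))$ if $m\in\phi(M)$, and exits otherwise. So the flowlines defined for all time form the compact set $\Sigma_\phi\subset\Int P_\phi$ of points lying over
\[
K_\phi=\bigcap_{j\geq0}\phi^j(M).
\]
Tilting the part of $\partial P_\phi$ over $\partial M$ and rounding corners, as in \cite{Hua}, gives a Liouville domain $W_\phi\subset\Int P_\phi$ containing $\Sigma_\phi$. These changes can be made arbitrarily close to $\partial P_\phi$, so $W_\phi$ may be chosen to contain any given compact subset of $\Int P_\phi$. Every Liouville domain in $\Int P_\phi$ that contains $\Sigma_\phi$ has skeleton $\Sigma_\phi$, and is equivalent to $W_\phi$ by Lemma~\ref{lem:germ}.

\begin{lemma}\label{lem:family}
If $\phi_\tau$, $\tau\in[0,\tau_1]$, is a smooth family of contractions of $(M,\alpha)$, then the domains $W_{\phi_\tau}$ are all equivalent, whatever the choices of $G$.
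\end{lemma}

\begin{proof}
The conditions on $G$ are convex, so any choices at the endpoints can be joined by a smooth family $G_\tau$. The manifolds $\Int P_{\phi_\tau}$ are then the fibers of a submersion onto $[0,\tau_1]$, their Liouville forms vary smoothly, and the union of the sets $\Sigma_{\phi_\tau}$ is compact. Fix $\tau_0$, and carry $W_{\phi_{\tau_0}}$ into nearby fibers by the flow of a lift of $\partial_\tau$. For $\tau$ near $\tau_0$ the image is a Liouville domain, because transversality is an open condition, and it contains $\Sigma_{\phi_\tau}$ by compactness. It is therefore equivalent to both $W_{\phi_{\tau_0}}$ and $W_{\phi_\tau}$. Hence the equivalence class is locally constant in $\tau$.
\end{proof}

\subsection{Extending Lyapunov functions}
Call a function \emph{Lyapunov} on an open set if it is Morse there and satisfies \eqref{eq:lyap} near each point of the set. Away from the zeros of $X$, this says only that $df(X)>0$. The next result is the usual attractor--repeller argument \cite{Con}. It takes the place of the criterion in \cite[Section 2.2]{BC}.

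\begin{proposition}\label{prop:criterion}
Let $(W,\lambda)$ be a Liouville domain, $B\subset\Int W$ a Liouville subdomain, and $C$ the union of the flowlines in $\Skel(W)$ that miss $B$. If there is a Lyapunov function on a neighborhood of $\Skel(B)\cup C$, then $(W,\lambda)$ is Weinstein, for a Morse function with the same critical points and indices.
\end{proposition}

\begin{proof}
A flowline that meets $B$ also meets $\Int B$, so $C$ is compact. We may thus choose a smooth function $f_0$ on $W$ that is Lyapunov on an open neighborhood $O_0$ of $\Skel(B)\cup C$. Every zero of $X$ lies in $\Skel(B)\cup C$. For $T>0$, let $\eta_T\colon\R\to[0,1]$ be a smooth function equal to $0$ on $(-\infty,-T]$, equal to $1$ on $[T,\infty)$, and with positive derivative in between.

The flowlines crossing $\partial B$ form an open set, and each crosses only once. Let $\sigma_1$ be the signed time elapsed since the crossing. The compact set $\Skel(W)\setminus O_0$ lies in $\{|\sigma_1|<T\}$ for some $T$. Extend $g_1=\eta_T\circ\sigma_1$ smoothly to $W$, by $0$ on $\psi^{-T}(B)$ and by $1$ off the closed set $(\psi^{-T})^{-1}(B)$. Then $g_1$ is locally constant near the zeros of $X$, and $dg_1(X)\geq0$, with strict inequality on $\Skel(W)\setminus O_0$. For large $c_1$, the function $f_0+c_1g_1$ is therefore Lyapunov near $\Skel(W)$. Cut it off to get a function $f_1$ that vanishes near $\partial W$ and is Lyapunov on an open neighborhood $O_1$ of $\Skel(W)$.

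Now let $\sigma_2$ be the first coordinate on $W\setminus\Skel(W)\cong(-\infty,0]\times\partial W$, and choose $T'$ with $\sigma_2>-T'$ on $W\setminus O_1$. Extend $g_2=\eta_{T'}\circ\sigma_2$ by $0$. It vanishes near $\Skel(W)$, is constant on $\partial W$, and satisfies $dg_2(X)\geq0$, with strict inequality on $W\setminus O_1$. For large $c_2$, the function $f_1+c_2g_2$ is Lyapunov on all of $W$ and constant on $\partial W$.
\end{proof}

\section{A fold along a Legendrian}\label{sec:fold}

In this section $M$, $\alpha$, $L$ and $h$ are as in Theorem~\ref{thm:collapse}.

\subsection{The local model}
We perturb the Liouville flow of the symplectization so as to create two invariant copies of $L$, one of which is repelling.

\begin{proposition}\label{prop:fold}
There are a function $F$ compactly supported in $(1,4)\times\Int M$, a Liouville domain $B\subset((1,4)\times\Int M,\,a\alpha+dF)$ with skeleton $\{3\}\times L$, and a neighborhood $U$ of $L$ in $M$, such that the Liouville vector field $X$ of $a\alpha+dF$ has the following properties.
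\begin{enumerate}
\item\label{fold:zeros} (Critical points) There is a Lyapunov function near $\{2,3\}\times L$. Its critical points are $(3,x)$ and $(2,x)$, of indices $j$ and $j+1$, for each critical point $x$ of $h$ of index $j$.
\item\label{fold:trap} (Trapping) The backward flowline from each point of $\{4\}\times U$ reaches $B$ within $[1,4]\times M$.
\item\label{fold:invariant} (Complete flowlines) A flowline that stays in $[1,4]\times M$ for all time and misses $B$ lies in $\{2\}\times L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a Riemannian metric on $L$, and multiply $h$ by a positive constant so that $\|\Hess h\|\leq\frac12$. By the Legendrian neighborhood theorem for contact forms \cite[Theorem 6.2.2]{Gei08}, there is an $\epsilon>0$ such that a neighborhood of $L$ in $\Int M$ can be identified with
\[
N=\{t^2+|\xi|^2\leq\epsilon\}\subset\R_t\times T^*L,\qquad \alpha=dt+\xi\,dx,\qquad L=\{t=0,\ \xi=0\}.
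\]
Put $p=a\xi$, so that $a\alpha=a\,dt+p\,dx$. For any function $F(a,t,x,p)$, the Liouville flow of $a\alpha+dF$ is
\begin{equation}\label{eq:flow}
\dot a=a+F_t,\qquad \dot t=-F_a,\qquad \dot x=-F_p,\qquad \dot p=p+F_x.
\end{equation}
Let $\kappa\colon\R\to[0,1]$ be a cutoff function supported in $(1,4)$ and equal to $1$ near $[2,3]$. Let $\chi\colon[0,\infty)\to[0,1]$ be a nonincreasing cutoff function supported in $[0,\epsilon)$ and equal to $1$ near $0$. Define
\begin{equation}\label{eq:F}
F=-\kappa(a)\,\chi(t^2+|p|^2)\,\big(b(a)\,t+p(\nabla h)\big),\qquad b(a)=\tfrac12(a-1)(6-a).
\end{equation}
Since $|p|\geq|\xi|$ when $a\geq 1$, the function $F$ is compactly supported in $(1,4)\times\Int N$, and we extend it by zero. Note that $b\geq0$ on $[1,4]$ and that $a-b(a)=\frac12(a-2)(a-3)$.

We draw three consequences from \eqref{eq:flow}. First, computing at the center of normal coordinates on $L$, we have $F_x=-\kappa\chi\,(\Hess h)\,p$. So everywhere over $N$,
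\begin{equation}\label{eq:p}
\tfrac{d}{ds}|p|^2=2|p|^2-2\kappa\chi\,\Hess h\,(p,p)\geq|p|^2,
\end{equation}
where $s$ denotes time. Second, the set $\{p=0\}$ is invariant. The function $c(t)=t\,\chi(t^2)$ satisfies $c'\leq1$, so on this set, for $a\in[1,4]$,
\begin{equation}\label{eq:plane}
\dot a=a-\kappa(a)b(a)\,c'(t)\geq\tfrac12(a-2)(a-3),\qquad \dot t=(\kappa b)'(a)\,c(t).
\end{equation}
Third, both cutoffs equal $1$ near $[2,3]\times L$, and there
\begin{equation}\label{eq:local}
\dot a=\tfrac12(a-2)(a-3),\qquad \dot t=(\tfrac72-a)\,t,\qquad \dot x=\nabla h,\qquad \dot p=p-(\Hess h)\,p.
\end{equation}

\smallskip
\noindent\emph{Property \eqref{fold:zeros}.} Set
\[
q_3=|p|^2+t^2+(a-3)^2,\qquad q_2=|p|^2+t^2-(a-2)^2.
\]
For $i=2,3$, equations \eqref{eq:p} and \eqref{eq:local} give, near $\{i\}\times L$,
\[
dq_i(X)\geq|p|^2+\tfrac12t^2+\tfrac12(a-i)^2,\qquad dh(X)=|\nabla h|^2.
\]
Both $\|X\|^2$ and $\|d(h+q_i)\|^2$ are bounded there by a multiple of $|\nabla h|^2+|p|^2+t^2+(a-i)^2$. Hence $h+q_i$ is Lyapunov near $\{i\}\times L$, and it has the stated critical points. Since $dq_3(X)\geq\frac12q_3$, the set $B=\{q_3\leq\delta\}$ is a Liouville domain with skeleton $\{3\}\times L$ when $\delta>0$ is small.

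\smallskip
\noindent\emph{Property \eqref{fold:trap}.} By \eqref{eq:plane}, the vector field $X$ is tangent to $(3,4]\times L$, and $\dot a>0$ there. So the backward flowlines from $\{4\}\times L$ enter $\Int B$. By continuity, so do those from $\{4\}\times U$, for some neighborhood $U$ of $L$. They cannot leave $[1,4]\times M$ on the way, because $\dot a>0$ at $a=1$ and at $a=4$.

\smallskip
\noindent\emph{Property \eqref{fold:invariant}.} Consider a flowline that stays in $[1,4]\times M$ for all time. It lies over $N$, since $X=a\,\partial_a$ over $M\setminus\Int N$. Thus $|p|$ is bounded along it, and \eqref{eq:p} forces $p=0$. By \eqref{eq:plane}, the flowline would exit in backward time if it ever had $a<2$, and in forward time if it ever had $a>3$. So $a\in[2,3]$ throughout, and $\dot t=(\frac72-a)\,t\,\chi(t^2)$ with $\frac72-a\geq\frac12$.

Suppose that $t\neq0$. Then $t^2$ is nondecreasing and converges to a zero of $\chi$. As $\chi\geq0$, this limit is also a zero of $\chi'$. Hence $c'(t)\to0$, and eventually $\dot a\geq1$, which is impossible. The flowline therefore lies in $[2,3]\times L$. By \eqref{eq:local}, it either lies in $\{2\}\times L$, or has $a\to3$ in backward time and meets $B$.
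\end{proof}

\subsection{Proof of Theorem~\ref{thm:collapse}}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Take $F$, $B$ and $U$ from Proposition~\ref{prop:fold}, and let $\phi$ be a contraction with $\rho>4$ and $\phi(M)\subset U$. Choose $G>4$, so that $[1,4]\times M\subset P_\phi$, and choose $W_\phi$ to contain $B\cup\supp F$ in its interior. Then $\lambda+r\,dF$, $r\in[0,1]$, is a Liouville homotopy on $W_\phi$.

Let $\gamma$ be a flowline in the skeleton of $(W_\phi,\lambda+dF)$, and suppose that it is not contained in $\{1<a<4\}$. Above $a=4$ the flow runs straight up to the graph of $G$, and $\gamma$ never exits, so $\gamma$ crosses the gluing hypersurface $\{1\}\times M\sim\Phi(\{1\}\times M)$. It arrives there along a vertical segment starting in $\{4\}\times\phi(M)\subset\{4\}\times U$. By property \eqref{fold:trap}, $\gamma$ meets $B$.

Thus every flowline in the skeleton that misses $B$ stays in $\{1<a<4\}$, and lies in $\{2\}\times L$ by property \eqref{fold:invariant}. Property \eqref{fold:zeros} and Proposition~\ref{prop:criterion} show that $(W_\phi,\lambda+dF)$ is Weinstein, with the stated critical points.
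\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jet}]
For $r\in(0,1]$, composing $\phi$ with the scaling $(t,x,\xi)\mapsto(rt,x,r\xi)$ gives a contraction with factor $\rho/r$. Its image approaches the zero section as $r\to0$. Apply Lemma~\ref{lem:family} and Theorem~\ref{thm:collapse}.
\end{proof}

\section{Stabilized torus bundle domains are Weinstein}\label{sec:torus}

\subsection{The domains}
We recall the construction in \cite[Example 0.7]{Hua}. Let $n\geq2$ and $A\in\mathrm{SL}(n,\Z)$. Suppose that the translation-invariant $1$-forms on $T^n=\R^n/\Z^n$ have a basis $\beta_1,\dots,\beta_n$ with
\[
A^*\beta_i=\mu_i\beta_i,\qquad \mu_i\in\R,\qquad 0<\mu_n<|\mu_i|\quad\text{for } i<n.
\]
Then $\mu_n<1$, and the matrix $\Lambda=\operatorname{diag}(\mu_n/\mu_1,\dots,\mu_n/\mu_{n-1})$ has operator norm $\|\Lambda\|<1$. The map $\phi_A(x,y)=(Ax,\Lambda y)$ is a contraction of $(T^n\times\D^{n-1},\,\beta_n+\sum_{i<n}y_i\beta_i)$ with factor $1/\mu_n$. By definition, $W_A=W_{\phi_A}$.

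To describe the stabilization, write covectors on $T^n$ as $p=\sum_{i\leq n}p_i\beta_i$, and set
\[
Y=\{(x,p,z)\in T^*T^n\times\C:\ p_n>0\},\qquad \lambda=\sum_{i\leq n}p_i\beta_i+\lst.
\]
The diffeomorphism
\[
\Phi_A(x,p,z)=(Ax,\ (A^*)^{-1}p,\ z)
\]
preserves $\lambda$ and divides each $p_i$ by $\mu_i$. In particular, it generates a free and proper $\Z$-action on $Y$. The substitution $p=a\,(y,1)$ identifies $W_A\times r_0\D^2$ with a Liouville domain in $Y/\Phi_A$, whose skeleton is
\[
\Sigma=\{p_1=\dots=p_{n-1}=0,\ z=0\}/\Phi_A.
\]

We also regard $Y$ as the symplectization of
\[
Q=\{p_n=1\}=T^n_x\times\R^{n-1}_y\times\C_z,\qquad \alpha=\beta_n+\sum_{i<n}y_i\beta_i+\lst,
\]
by means of the map $(a,x,y,z)\mapsto(x,\,a\,(y,1),\,\sqrt a\,z)$. The dimension of $Q$ is $2n+1$.

\subsection{Twisting the monodromy}
For a smooth homomorphism $\nu\colon T^n\to\R/2\pi\Z$, define a diffeomorphism of $T^*T^n\times\C$ by
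\[
E_\nu(x,p,z)=\big(x,\ p+\tfrac12|z|^2\,d\nu,\ e^{-i\nu(x)}z\big).
\]
It preserves $\lambda$, because $E_\nu^*\lst=\lst-\frac12|z|^2d\nu$. The definitions give
\begin{equation}\label{eq:twist}
E_\nu\circ E_{\nu'}=E_{\nu+\nu'},\qquad E_\nu\circ\Phi_A=\Phi_A\circ E_{\nu\circ A}.
\end{equation}

Fix $\nu$ such that the coefficient of $\beta_n$ in $d\nu$ is positive; one of the homomorphisms $\pm2\pi x_j$ will do. Put $\theta=\nu-\nu\circ A$. The coefficient of $\beta_n$ in $d\theta$ is $1-\mu_n$ times that in $d\nu$, so
\begin{equation}\label{eq:theta}
\tfrac12\,d\theta=k\Big(\beta_n+\sum_{i<n}v_i\beta_i\Big)\qquad\text{for some } k>0 \text{ and } v\in\R^{n-1}.
\end{equation}
Thus $E_\nu$ and $E_\theta$ both map $Y$ into $Y$. By \eqref{eq:twist}, the embedding $\Phi_0=\Phi_A\circ E_\theta\colon Y\to Y$ satisfies
\begin{equation}\label{eq:conj}
E_\nu\circ\Phi_0=\Phi_A\circ E_{\nu\circ A+\theta}=\Phi_A\circ E_\nu.
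\end{equation}

Since $\Phi_0$ preserves $\lambda$, it is the lift of an embedding $\phi_0\colon Q\to Q$ with $\phi_0^*\alpha=\alpha/\rho_0$, where $\rho_0=p_n\circ\Phi_0|_Q$. Dividing the $p$-component of $\Phi_0|_Q$ by $\rho_0$ and the $z$-component by $\sqrt{\rho_0}$, we find
\begin{equation}\label{eq:phi0}
\rho_0=\frac{1+k|z|^2}{\mu_n},\qquad
\phi_0(x,y,z)=\left(Ax,\ \ \Lambda\,\frac{y+k|z|^2v}{1+k|z|^2},\ \ \frac{\sqrt{\mu_n}\;e^{-i\theta(x)}z}{\sqrt{1+k|z|^2}}\right).
\end{equation}
Choose $R\geq|v|$ so large that $\|\Lambda\|^2R^2+\mu_n/k<R^2$, and let
\[
M=\{|y|^2+|z|^2\leq R^2\}\subset Q.
\]
The middle entry of $\phi_0$ is the image under $\Lambda$ of a convex combination of $y$ and $v$. Hence, with no restriction on $z$,
\begin{equation}\label{eq:image}
\phi_0\big(\{|y|\leq R\}\big)\subset\big\{|y|\leq\|\Lambda\|R,\ |z|^2\leq\mu_n/k\big\}\subset\Int M.
\end{equation}
In particular, $\phi_0$ is a contraction of $(M,\alpha)$.

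\begin{lemma}\label{lem:twist}
The domain $W_{\phi_0}$ is equivalent to $W_A\times r_0\D^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:conj}, $E_\nu$ induces a map $P_{\phi_0}\to Y/\Phi_A$ that preserves the Liouville forms. We check that it is injective. Suppose that two points $u,u'$ of $\{1\leq a\leq G\}$ have the same image. After swapping them if necessary, $E_\nu(u')=\Phi_A^j(E_\nu(u))=E_\nu(\Phi_0^j(u))$ for some $j\geq0$, so $u'=\Phi_0^j(u)$. Over $M$, the map $\Phi_0$ sends $\{a\geq1\}$ into $\{a>1\}$, and sends $\{a>1\}$ into $\{a>G\}$. So either $j=0$, or $j=1$ and $u\in\{a=1\}$. In both cases $u$ and $u'$ define the same point of $P_{\phi_0}$. Thus $W_{\phi_0}$ embeds in $Y/\Phi_A$ as a Liouville domain.

By \eqref{eq:phi0}, the map $\phi_0$ multiplies $|z|$ by at most $\sqrt{\mu_n}$, and it acts on $\{z=0\}$ by $(x,y)\mapsto(Ax,\Lambda y)$. Since $K_{\phi_0}$ is compact and equal to its own image, it follows that $K_{\phi_0}=\{y=0,\,z=0\}$. As $E_\nu$ is the identity on $\{z=0\}$, the embedded copy of $W_{\phi_0}$ has skeleton $\Sigma$. Now apply Lemma~\ref{lem:germ}.
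\end{proof}

\subsection{Collapsing onto a Legendrian torus}
Letting $z\to+\infty$ along the real axis in \eqref{eq:phi0} gives the embedding
\[
\ell\colon T^n\to Q,\qquad \ell(x)=\Big(Ax,\ \Lambda v,\ \sqrt{\mu_n/k}\;e^{-i\theta(x)}\Big).
\]
Its image $L$ lies in $\Int M$, by the second inclusion in \eqref{eq:image}. Moreover $L$ is Legendrian, since \eqref{eq:theta} gives
\[
\ell^*\alpha=\mu_n\Big(\beta_n+\sum_{i<n}v_i\beta_i\Big)-\frac{\mu_n}{2k}\,d\theta=0.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V\in\R^n$ be the vector with $\beta_n(V)=1$ and $\beta_i(V)=0$ for $i<n$. For $\tau\geq0$, define a diffeomorphism of $Q$ by
\[
S_\tau(x,y,z)=\big(x-\tfrac\tau2(\im z)\,V,\ y,\ z+\tau\big).
\]
Pulling back by $S_\tau$ adds $\frac\tau2\,d(\im z)$ to $\lst$ and subtracts the same form from $\beta_n$, so $S_\tau^*\alpha=\alpha$. Also,
\begin{equation}\label{eq:shift}
S_\tau(M)\subset\{|y|\leq R,\ |z-\tau|\leq R\}.
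\end{equation}
By \eqref{eq:image}, the maps $\phi_\tau=\phi_0\circ S_\tau$ therefore form a smooth family of contractions of $(M,\alpha)$, with factors
\[
\rho_\tau=\frac{1+k|z+\tau|^2}{\mu_n}>1.
\]
By Lemmas~\ref{lem:family} and~\ref{lem:twist}, every $W_{\phi_\tau}$ is equivalent to $W_A\times r_0\D^2$.

Now let $\tau\to\infty$. On the right-hand side of \eqref{eq:shift}, $y$ stays bounded, while $|z|\to\infty$ and $z/|z|\to1$ uniformly. By \eqref{eq:phi0}, the distance from $\phi_0(x,y,z)$ to $\ell(x)$ tends to $0$ uniformly on that set. So for any neighborhood $U$ of $L$ and all large $\tau$, we have $\phi_\tau(M)\subset U$, and $\rho_\tau>4$ on $M$.

Apply Theorem~\ref{thm:collapse} to $L\cong T^n$ and $h=\sum_i\cos2\pi x_i$. For large $\tau$, the domain $W_{\phi_\tau}$ is Liouville homotopic to a Weinstein domain with $\binom nj+\binom n{j-1}=\binom{n+1}j$ critical points of index $j$. Hence so is $W_A\times r_0\D^2$.
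\end{proof}

\end{document}
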